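\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eproof}{\hfill$\Box$\par\vskip 10pt}

\title{A short proof of increasing stability for the Schr\"odinger potential in the presence of attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the low and high frequency bounds of Isakov and Wang for the potential of a Schr\"odinger equation with constant attenuation in terms of its Dirichlet-to-Neumann map. Both bounds come from one family of almost complex exponential solutions. We obtain these solutions by duality from Heisenberg's inequality in the radial frequency variable.
\end{abstract}

\section{Introduction}

This paper concerns the stability with which the Dirichlet-to-Neumann map at one frequency $k$ determines the potential of a Schr\"odinger equation with constant attenuation. In three dimensions uniqueness goes back to Sylvester and Uhlmann \cite{SU}, whose solutions $e^{ix\cdot\zeta}(1+v)$ remain the basic tool. Alessandrini \cite{A} used them to obtain a logarithmic modulus of continuity, and Mandache \cite{M} showed that at zero frequency a logarithm cannot be avoided. Isakov \cite{I} found that the logarithmic part of the bound decays as $k$ grows; see also \cite{IN}. Isakov and Wang \cite{IW} then proved two $L^2$ bounds of this kind with attenuation, one for low and one for high frequencies. They constructed two families of solutions, each by means of H\"ormander's regular fundamental solutions, estimates in $H^1$ and $H^2$, and the Schauder--Tikhonov theorem.

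Other arguments are known for neighbouring statements. Without attenuation, Isakov, Nagayasu, Uhlmann and Wang \cite{INUW} treated all $k\ge1$ with one family of solutions, and Isakov, Lai and Wang \cite{ILW} extended this to a small variable attenuation. These results require smoother coefficients and bound only a negative Sobolev norm. The linearized problem with attenuation is studied in \cite{ILX}. H\"ahner's Fourier series construction \cite{H} is elementary, but it gives $v=O(1/|\Im\zeta|)$, whereas at high frequencies one needs $v=O(1/k)$ with $\Im\zeta$ bounded. For real $\zeta$ and no attenuation the latter bound follows from the outgoing resolvent estimate, as in the recent work of Liimatainen, Salo and Trad \cite{LST}.

We prove both theorems of \cite{IW} at once, starting from the following observation. The real part of the symbol $|\xi|^2+2\zeta\cdot\xi$ of the equation for $v$ vanishes on a sphere of radius $|\Re\zeta|$. By the uncertainty principle, the Fourier transform of a function supported in a bounded domain cannot concentrate near a sphere. One integration by parts makes this quantitative, and duality gives $v=O(1/|\Re\zeta|)$ and $\nabla v=O(1)$ in $L^2$. Since $|\Re\zeta|^2=k^2+|\Im\zeta|^2$ whatever the attenuation, this serves all frequencies. No fundamental solution, resolvent bound, fixed point theorem or Sobolev embedding is used. Besides calculus we need only the Parseval identity, the Riesz representation theorem and the trace theorem.

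Several ingredients are borrowed. The integration by parts is the classical proof of Heisenberg's inequality \cite{FS}, and related mechanisms underlie the estimates of H\"ormander \cite{Ho} and Agmon \cite{Ag}. Constructing exponential solutions by duality is standard in work with Carleman estimates \cite{KSU}. Our vectors $\zeta$ are those of \cite{INUW} with the attenuation inserted. Splitting the Fourier integral and absorbing the error follows \cite{I}, \cite{IW}, and the product of two remainders is bounded in $L^1$, as it is in \cite{LST}. Our contribution is the direct construction in Lemmas~\ref{unc} and \ref{ces} and the reduction of both theorems to one inequality.

Section 2 contains the statements. The solutions are constructed and bounded on the boundary in section 3, and the stability estimates are derived in section 4. Section 5 collects some remarks and questions.

\section{Main results}

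Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain with $\operatorname{vol}\Omega\le1$ and diameter $d$. For constants $k\ge0$, $b\ge0$ and a possibly complex $c\in L^\infty(\Omega)$ we study the equation
\begin{equation}\label{eq}
-\Delta u-k^2u+ikbu+cu=0\quad\mbox{in }\Omega.
\end{equation}
When it has exactly one solution $u\in H^1(\Omega)$ for each boundary value $g\in H^{1/2}(\partial\Omega)$, the Dirichlet-to-Neumann map is $\Lambda_cg=\partial_\nu u$. We suppose that this is so for two potentials $c_1,c_2$ which vanish near $\partial\Omega$ and satisfy
\begin{equation}\label{apriori}
\|c_j\|_\infty(\Omega)\le M_0,\quad \|\nabla c_j\|_\infty(\Omega)\le M_1,\quad M=\sqrt{M_0^2+M_1^2}>0 .
\end{equation}
Let $\varepsilon\in(0,1]$ be the norm of $\Lambda_{c_1}-\Lambda_{c_2}$ as an operator in $L^2(\partial\Omega)$, and let $E=-\log\varepsilon$. The norm of $H^s$ is written $\|\cdot\|_{(s)}$. The letter $C$ stands for positive constants depending only on $\Omega$ and $M$. In particular they do not depend on $k$ or $b$.

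\begin{theorem}{\rm(Low frequency/energy)}\label{low}
There is $C$ such that, if \eqref{apriori} holds and $E\ge2$, then
\begin{equation}\label{lowbound}
\|c_2-c_1\|_{(0)}^2(\Omega)\le Ce^{2db}\varepsilon(E^2+k^2)+\frac{4M^2}{1+\left(\frac{E^2+k^2}{C}\right)^{2/3}} .
\end{equation}
\end{theorem}

This is Theorem 2.1 of \cite{IW} without its hypothesis $k<E$. For large $k$ the next bound is better, since it contains $\varepsilon^2$ in place of $\varepsilon$.

\begin{theorem}{\rm(High frequency/energy)}\label{high}
There is $C$ with the following property. Let \eqref{apriori} hold, let $\alpha>0$, $0<\beta\le\frac23$, $E^\alpha\le k^\beta$, and let either $k\ge1$ or $18M^2<k^2+2$. Then
\begin{equation}\label{highbound}
\|c_2-c_1\|_{(0)}^2(\Omega)\le Ce^{2db}k^{3\beta}\varepsilon^2+\frac{C}{(E^\alpha+k^\beta)^2+C}.
\end{equation}
\end{theorem}

Theorem 2.2 of \cite{IW} assumes $2C_0^2M^2<k^2+2$ with an unspecified absolute constant $C_0$. Thus $C_0=3$ is admissible, and for $k\ge1$ this assumption can be dropped.

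The factor $e^{2db}$ needs a comment. The bounds in \cite{IW} are written with $e^{4b}$, and only the volume of $\Omega$ is explicitly restricted there. However, Lemmas 3.2 and 4.2 of that paper use $|e^{ix\cdot\zeta}|\le e^{|\Im\zeta|}$ on $\partial\Omega$, that is, they take $\Omega$ to lie in the unit ball. The sequel \cite{ILW} states this assumption. Under it $d\le2$ and $e^{2db}\le e^{4b}$, so \eqref{lowbound} and \eqref{highbound} give the bounds of \cite{IW} exactly as printed. For $d>2$ they give the printed bounds with the first constant multiplied by $e^{(2d-4)b}$. We do not claim to remove this factor, and the argument of \cite{IW} incurs one of the same type for large domains.

\section{Almost complex exponential solutions}

We translate $\Omega$ so that $0\in\Omega$; then $|x|\le d$ on $\Omega$. Potentials and test functions are extended by zero, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $L^2(\R^3)$, and
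$\hat w(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}w(x)\,dx$.
The construction rests on the following inequality.

\begin{lemma}\label{unc}
For all $a\in\R^3$ and $w\in C_0^\infty(\Omega)$,
\begin{equation}\label{heis}
\|w\|\le 2d\,\big\|(|\xi+a|-|a|)\,\hat w\big\| .
\end{equation}
\end{lemma}

\noindent{\bf Proof}. For a unit vector $\omega$ put $f(r)=\hat w(-a+r\omega)$ and $h(r)=rf(r)$. These functions decay rapidly and $h(0)=0$, so
$$
\int_0^\infty|h|^2dr=-2\Re\int_0^\infty(r-|a|)\,\overline h\,h'\,dr .
$$
Also $|h'|^2=r^2|f'|^2+(r|f|^2)'$, so $\int_0^\infty|h'|^2dr=\int_0^\infty|f'|^2r^2dr$. Integrating over $\omega$ and using the Cauchy--Schwarz inequality we get
$$
\|\hat w\|^2\le2\,\big\|(|\xi+a|-|a|)\,\hat w\big\|\,\|\nabla\hat w\| .
$$
By the Parseval identity $\|\hat w\|=\|w\|$ and $\|\nabla\hat w\|=\||x|w\|\le d\|w\|$, which gives \eqref{heis}.\eproof

\begin{lemma}\label{ces}
Let $\|c\|_\infty(\Omega)\le M$, and let $\zeta\in\mathbb{C}^3$ satisfy $\zeta\cdot\zeta=k^2-ikb$ and $|\Re\zeta|\ge4dM$. Then \eqref{eq} has a solution $u=e^{ix\cdot\zeta}(1+v)$ with $v\in H^1(\R^3)$ and
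\begin{equation}\label{tails}
\|v\|\le\frac{4dM}{|\Re\zeta|},\qquad \|\nabla v\|\le4dM .
\end{equation}
\end{lemma}

\noindent{\bf Proof}. We have to solve $Pv=-c$ in $\Omega$, where $P=-\Delta-2i\zeta\cdot\nabla+c$. The formal adjoint is $P^*=-\Delta-2i\overline\zeta\cdot\nabla+\overline c$. Put $a=\Re\zeta$ and
$$
m(\xi)=|\xi+a|+|a|\ge\max\{|a|,|\xi|\},\qquad Tw=\frac{\widehat{P^*w}}{m},\quad w\in C_0^\infty(\Omega).
$$
The symbol $|\xi|^2+2\overline\zeta\cdot\xi$ of $P^*-\overline c$ has the real part $(|\xi+a|-|a|)\,m(\xi)$. Hence \eqref{heis} gives
$$
\|w\|\le2d\,\Big\|Tw-\frac{\widehat{\overline cw}}{m}\Big\|\le2d\|Tw\|+\frac{2dM}{|a|}\|w\|\le 2d\|Tw\|+\frac12\|w\| ,
$$
that is, $\|w\|\le4d\|Tw\|$. Since $\|c\|\le M$, the linear functional $Tw\mapsto-(w,c)$ is well defined on the range of $T$ and has norm at most $4dM$. The Riesz theorem, applied in the closure of this range, gives $F\in L^2(\R^3)$ with $\|F\|\le4dM$ and $(Tw,F)=-(w,c)$ for all $w$.

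Define $v$ by $\hat v=F/m$. Then $(P^*w,v)=(Tw,F)=-(w,c)$, which means that $Pv=-c$ in $\Omega$. The bounds \eqref{tails} follow from $m\ge|a|$ and $m\ge|\xi|$.\eproof

Next we arrange these solutions in pairs and bound their boundary values.

\begin{lemma}\label{pair}
Let $t\ge0$, $\lambda=\sqrt{k^2+t^2}\ge4dM$, and $\xi\in\R^3$, $|\xi|\le\lambda$. There are solutions $u_j\in H^1(\Omega)$ of \eqref{eq} with $c=c_j$, $j=1,2$, such that
\begin{equation}\label{product}
u_1u_2=e^{-ix\cdot\xi}(1+v_1)(1+v_2),\qquad\|v_j\|\le\frac{4dM}{\lambda},
\end{equation}
\begin{equation}\label{boundary}
\|u_1\|_{(0)}(\partial\Omega)\,\|u_2\|_{(0)}(\partial\Omega)\le Ce^{d(b+t)} .
\end{equation}
\end{lemma}

\noindent{\bf Proof}. Take orthonormal vectors $e_1,e_2\in\R^3$ orthogonal to $\xi$ and let
$$
\zeta(1)=-\frac\xi2+se_1+ite_2,\quad \zeta(2)=-\frac\xi2-se_1-ite_2,\quad s^2=\lambda^2-\frac{|\xi|^2}4-ikb .
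$$
Then $\zeta(j)\cdot\zeta(j)=k^2-ikb$. From $(\Re s)^2\ge\Re(s^2)\ge\lambda^2/4$ and $2\Re s\,\Im s=-kb$ we get $|\Im s|\le kb/\lambda\le b$. So $\eta=\Im\zeta(1)=-\Im\zeta(2)$ satisfies $t\le|\eta|\le b+t$, and $|\Re\zeta(j)|^2=k^2+|\eta|^2\ge\lambda^2$. Lemma~\ref{ces} now gives solutions $u_j=e^{ix\cdot\zeta(j)}(1+v_j)$ with \eqref{product}.

By \eqref{tails} and the trace theorem, $\|1+v_j\|_{(0)}(\partial\Omega)\le C$. This implies \eqref{boundary}, because $|e^{ix\cdot\zeta(1)}e^{iy\cdot\zeta(2)}|=e^{(y-x)\cdot\eta}\le e^{d(b+t)}$ for all $x,y\in\partial\Omega$.\eproof

\section{Proofs of stability estimates}

Put $q=c_1-c_2$. By our assumptions $q\in H^1(\R^3)$, and $\|q\|_\infty(\Omega)$, $\|q\|$, $\|\nabla q\|$ are at most $2M$. We first recall Alessandrini's inequality \cite{A}.

\begin{lemma}\label{green}
If $u_j\in H^1(\Omega)$ solves \eqref{eq} with $c=c_j$, $j=1,2$, then
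$$
\Big|\int_\Omega qu_1u_2\Big|\le\varepsilon\,\|u_1\|_{(0)}(\partial\Omega)\,\|u_2\|_{(0)}(\partial\Omega).
$$
\end{lemma}

\noindent{\bf Proof}. Let $B_j(u,w)=\int_\Omega(\nabla u\cdot\nabla w+(c_j-k^2+ikb)uw)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $\partial\Omega$. By the definition of the weak normal derivative, $\langle\Lambda_{c_j}u,w\rangle=B_j(u,w)$ when $u$ solves the equation with $c_j$ and $w\in H^1(\Omega)$. As $B_j$ is symmetric, so is $\Lambda_{c_j}$. Therefore
$\langle(\Lambda_{c_1}-\Lambda_{c_2})u_1,u_2\rangle=B_1(u_1,u_2)-B_2(u_2,u_1)=\int_\Omega qu_1u_2$.\eproof

Both theorems are special cases of the next bound.

\begin{lemma}\label{key}
There is $K=K(\Omega,M)\ge1$ such that
\begin{equation}\label{master}
\|q\|^2\le K\rho^3e^{2d(b+t)}\varepsilon^2+K\rho^{-2}
\end{equation}
whenever $\rho\ge1$, $t\ge0$ and $K\rho^3\le k^2+t^2$.
\end{lemma}

\noindent{\bf Proof}. Let $\lambda=\sqrt{k^2+t^2}$, and for the moment assume only that $\lambda\ge4dM$ and $\lambda\ge\rho$. For $|\xi|\le\rho$ we insert the solutions of Lemma~\ref{pair} into Lemma~\ref{green} and obtain
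$$
\begin{aligned}
(2\pi)^{3/2}|\hat q(\xi)|&\le Ce^{d(b+t)}\varepsilon+\|q\|(\|v_1\|+\|v_2\|)+2M\|v_1\|\|v_2\|\\
&\le C\big(e^{d(b+t)}\varepsilon+\lambda^{-1}\|q\|+\lambda^{-2}\big).
\end{aligned}
$$
The integral of $|\hat q|^2$ over $|\xi|>\rho$ is at most $\rho^{-2}\|\nabla q\|^2$. So the Parseval identity gives, with some $C_1=C_1(\Omega,M)$,
$$
\|q\|^2\le C_1\rho^3\big(e^{2d(b+t)}\varepsilon^2+\lambda^{-2}\|q\|^2+\lambda^{-4}\big)+4M^2\rho^{-2}.
$$
Take $K=\max\{2C_1,\,16d^2M^2,\,8M^2+1\}$. If $\rho\ge1$ and $K\rho^3\le\lambda^2$, then our two assumptions on $\lambda$ hold. Moreover $C_1\rho^3\lambda^{-2}\le\frac12$ and $C_1\rho^3\lambda^{-4}\le\frac12\rho^{-2}$. Moving $\frac12\|q\|^2$ to the left side gives \eqref{master}.\eproof

What is left is to choose $\rho$ and $t$, and we do it once for both theorems. Let $\sigma,\tau\ge0$ satisfy $\sigma^3\le k^2+\tau^2$. Define $\mu=\min\{1,4M^2\}$, $A=(K/\mu)^{1/2}\ge1$, $\delta=(4K(1+4d^2))^{-1/3}$, and
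$$
\rho=A+\delta\sigma,\qquad t=(4KA^3)^{1/2}+\frac{\tau}{2d}.
$$
Lemma~\ref{key} applies, since
$$
K\rho^3\le4KA^3+4K\delta^3\sigma^3\le4KA^3+\frac{k^2+\tau^2}{1+4d^2}\le k^2+t^2 .
$$
We have $\rho^3\le C(1+\sigma^3)$, $e^{2dt}=Ce^\tau$ and $K\rho^{-2}\le\mu A^2/(A^2+\delta^2\sigma^2)$. Hence
\begin{equation}\label{both}
\|q\|^2\le C(1+\sigma^3)e^{2db+\tau}\varepsilon^2+\frac{\min\{1,4M^2\}}{1+\sigma^2/C}.
\end{equation}
The right sides of \eqref{lowbound}, \eqref{highbound} and \eqref{both} are nondecreasing in $C$, so we may enlarge $C$ freely.

\medskip
\noindent{\bf Proof of Theorem~\ref{low}}. In \eqref{both} take $\tau=E$ and $\sigma^3=E^2+k^2$. Then $e^\tau\varepsilon^2=\varepsilon$, $1+\sigma^3\le2(E^2+k^2)$ and $\sigma^2/C=((E^2+k^2)/C^{3/2})^{2/3}$, and \eqref{lowbound} follows.\eproof

\noindent{\bf Proof of Theorem~\ref{high}}. If $k\ge1$, take $\tau=0$ and $\sigma=k^\beta$ in \eqref{both}; this is allowed since $3\beta\le2$. Then $1+\sigma^3\le2k^{3\beta}$, and $E^\alpha+k^\beta\le2\sigma$ gives
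$$
\frac1{1+\sigma^2/C}\le\frac{4C}{(E^\alpha+k^\beta)^2+4C},
$$
so \eqref{highbound} follows. If $k<1$, then $18M^2<3$ and $E^\alpha+k^\beta<2$. In this case $\|q\|^2\le4M^2<\frac23$, while the last term of \eqref{highbound} is at least $\frac23$ when $C\ge8$.\eproof

\section{Conclusion}

The low and high frequency bounds are the cases $\tau=E$ and $\tau=0$ of one inequality, and they need only one construction of solutions. That construction does not differentiate the potentials. Consequently both theorems remain true if the assumptions on the regularity and support of $c_j$ are weakened to
$$
\|c_j\|_\infty(\Omega)\le M,\qquad c_1-c_2\in H^1_0(\Omega),\qquad \|\nabla(c_1-c_2)\|_{(0)}(\Omega)\le2M .
$$
Isakov and Wang asked for more explicit constants. Those in \eqref{tails} are explicit, and all the others can be computed from $M$, $d$ and the norm of the trace operator $H^1(\Omega)\to L^2(\partial\Omega)$.

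We mention two limitations. The restriction $K\rho^3\le k^2+t^2$, which produces the exponent $\frac23$, comes from bounding the error in $\hat q(\xi)$ separately for each $\xi$, and we have not tried to improve it. Also, a variable part of the attenuation acts as a potential of size proportional to $k$. Lemma~\ref{ces} accepts such a potential with $\Im\zeta$ bounded only when this part is small, in agreement with the smallness assumption in \cite{ILW}. Large variable attenuation seems to call for a different argument.

\end{document}
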